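\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Real loci of diffeomorphic toric manifolds]
{Cohomological non-rigidity of real toric manifolds with diffeomorphic complexifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 5$ we construct arbitrarily many projective toric manifolds of complex dimension $n$ which are deformation equivalent, but whose real loci have pairwise non-isomorphic rational cohomology rings. Thus neither the diffeomorphism type nor the symplectomorphism type of a toric manifold determines the homotopy type of its real locus. In particular, cohomological rigidity over $\Z/2$ fails for real toric manifolds in every dimension at least $5$, and the $\Z/2$ cohomology ring does not even determine the rational one.
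\end{abstract}

\maketitle

\section{Introduction}

By a toric manifold we mean a compact smooth toric variety $X$. Its real locus $X(\R)$ is called a real toric manifold. The two are tied together by the ring isomorphism
\begin{equation}\label{mod2}
H^*(X(\R);\Z/2)\cong H^{2*}(X;\Z)\otimes\Z/2
\end{equation}
(see \cite{CMS}). Masuda and Suh \cite{MS} asked whether the ring $H^*(X;\Z)$ determines $X$ up to diffeomorphism. Fu, Gong, Ivanov and Li \cite{FGIL} recently showed that it does not in complex dimension at least $4$.

Kamishima and Masuda \cite{KM} asked the same question about $X(\R)$ and the ring $H^*(X(\R);\Z/2)$. This is the \emph{cohomological rigidity problem for real toric manifolds}. The answer is affirmative for real Bott manifolds \cite{KM} and for some families in dimension $3$ (see \cite{BEMPP}, \cite{CMS}), but Masuda \cite{Ma} found counterexamples among projective bundles over real projective spaces. His examples begin in dimension $25$ and are detected by $2$-torsion in KO theory. The two manifolds in each of his pairs have isomorphic rational cohomology rings.

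One might therefore hope that the failure is a $2$-primary phenomenon of high dimensions, caused by the information about $X$ which is lost in \eqref{mod2}. In other words, the following much weaker form of the problem might still have an affirmative answer. It is related to Choi's question \cite[Remark 5.8]{Ch} of how much geometry the $\Z/2$ cohomology ring retains.

\medskip
\noindent
{\bf Real locus problem.}
Suppose that two toric manifolds are diffeomorphic. Are their real loci diffeomorphic? Do the real loci at least have isomorphic rational cohomology rings?

\medskip
In this paper we answer both questions in the negative. We prove that \emph{for every $n\ge 5$ there are arbitrarily many toric manifolds of complex dimension $n$ which are fibers of one smooth projective family over a connected base, and whose real loci have pairwise non-isomorphic rational cohomology rings} (Theorem~\ref{main}). These toric manifolds are diffeomorphic, and even symplectomorphic. By \eqref{mod2}, cohomological rigidity over $\Z/2$ then fails in every dimension $n\ge5$. In each such dimension there is no bound on the number of homotopy types which share a $\Z/2$ cohomology ring. Our construction does not decide dimensions $3$ and $4$.

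The idea is as follows. We blow up a bundle over $\C P^2$ along centers which depend on a configuration of lines, certain triples of which must have no common point. The complex configurations form a connected space, while the real ones are separated by the signs of $3\times 3$ determinants. A configuration of coordinate lines gives a toric manifold, and it amounts to a coloring of the edges of a graph by three colors. The product of the determinants is then the sign of an edge coloring considered by Penrose \cite{Pe}, which takes both values for the graph $K_{3,3}$. We recover this sign from the triple cup products of the real locus.

\section{Triple products}

Homology and cohomology are taken with $\Q$ coefficients unless otherwise stated. Let $X$ be a toric manifold of complex dimension $n$, let $M=X(\R)$, and let $K$ be the simplicial complex underlying the fan of $X$. We identify a vertex $v$ of $K$ with its primitive vector in $\Z^n$ and denote the corresponding divisor by $D_v$. To \emph{subdivide} a face $\sigma$ means to perform the stellar subdivision with new vertex $\sum_{v\in\sigma}v$, that is, to blow up $\bigcap_{v\in\sigma}D_v$.

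A \emph{weight} is a homomorphism $\theta\colon\Z^n\to\Z/2$. We denote by $K_\theta$ the full subcomplex of $K$ on the vertices $v$ with $\theta(v)=1$. The weights are the characters of the group $\{\pm1\}^n$ acting on $M$, and the eigenspace decomposition of homology is
\begin{equation}\label{ST}
H_k(M)=\bigoplus_\theta \widetilde H_{k-1}(K_\theta)
\end{equation}
by Suciu and Trevisan (see \cite{Su}, \cite{CP1}).

We recall how \eqref{ST} arises on chains. Let $V$ be the vertex set of $K$ and set
\[
Z=\{x\in[-1,1]^V\mid \{v : |x_v|<1\}\in K\}.
\]
Homogeneous coordinates identify $M$ with the quotient of $Z$ by the kernel of $\{\pm1\}^V\to\{\pm1\}^n$. For an oriented face $\sigma$ of $K_\theta$, let $C_\sigma$ be the cube given by $0\le x_v\le 1$ for $v\in\sigma$ and $x_v=1$ for $v\notin\sigma$. Let $[\sigma]_\theta$ be the projection of the chain $C_\sigma$ to the eigenspace of the character $s\mapsto\prod_{\theta(v)=1}s_v$ of $\{\pm1\}^V$. The chains $[\sigma]_\theta$ form a basis of this eigenspace of the cubical chain complex of $Z$. The faces $x_v=0$ cancel, so $\partial[\sigma]_\theta=[\partial\sigma]_\theta$, and \eqref{ST} follows. Note that the image of $[\sigma]_\theta$ lies in the affine open subset of $M$ associated with $\sigma$. It is not affected by subdividing a face which is not contained in $\sigma$.

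The ring $H^*(M)$ was determined by Choi and Park \cite{CP2}. We need only a special case, for which we give a direct proof.

\begin{lemm}\label{prod}
Each connected component $I$ of $K_\theta$ defines a class $[I]\in H^1(M)$ of weight $\theta$. These classes span $H^1(M)$, subject only to the relations that the components of each $K_\theta$ add up to zero.

If $I_s$ is a component of $K_{\theta_s}$ for $s=1,2,3$, then $[I_1][I_2][I_3]$ has weight $\theta=\theta_1+\theta_2+\theta_3$ and is represented by the $2$-cocycle $\zeta$ on $K_\theta$ given by
\[
\zeta([v_1,v_2,v_3])=\frac{\det\big(1_{I_s}(v_t)\big)}{n_1n_2n_3},
\qquad n_t=\#\{s\mid\theta_s(v_t)=1\}.
\]
Here $1_I$ is the characteristic function of $I$.
\end{lemm}

\begin{proof}
Put $x^\theta=\prod_{\theta(v)=1}x_v$ and consider the piecewise polynomial form
\[
\eta_I=x^\theta\sum_{v\in I}dx_v/x_v
\]
on $Z$. On each cube it is either $dx^\theta$ or $0$, so it is closed. It has weight $\theta$, and its integral over $[v]_\theta$ is $1_I(v)$. We let $[I]$ be its class. The first assertion then follows from \eqref{ST}.

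For $\sigma=[v_1,v_2,v_3]$, the integral of $\eta_{I_1}\wedge\eta_{I_2}\wedge\eta_{I_3}$ over $[\sigma]_\theta$ equals its integral over $C_\sigma$. On $C_\sigma$ this form is
$\det(1_{I_s}(v_t))\bigwedge_t x_{v_t}^{n_t-1}dx_{v_t}$,
which gives the formula.
\end{proof}

\begin{lemm}\label{sub}
Let $K'$ be obtained from $K$ by subdividing $\sigma$, and let $\pi\colon M'\to M$ be the blow-down.
\begin{enumerate}
\item Vertices in different components of $K_\theta$ lie in different components of $K'_\theta$.
\item If $\sigma$ is not an edge of $K_\theta$, then $K_\theta$ and $K'_\theta$ have the same number of components.
\item If $\dim\sigma\ge2$, then $\pi^*\colon H^1(M)\to H^1(M')$ is an isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
If the new vertex lies in $K'_\theta$, then some $v\in\sigma$ lies in $K_\theta$. The new vertex is adjacent to $v$, and all its other neighbors are adjacent to $v$ in $K$. This proves (1). It also proves (2), because in that case no edge of $K_\theta$ is lost. Loops in $M$ can be moved off the center of the blow-up, so $\pi^*$ is injective on $H^1$. Hence (3) follows from (2).
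\end{proof}

\begin{defi}
A class $\gamma\in H_3(M)$ defines the alternating form $(a,b,c)\mapsto\langle abc,\gamma\rangle$ on $H^1(M)$. We denote by $W(M)\subset\bigwedge^3H_1(M)$ the space of these forms, and by $W_\theta(M)$ the subspace given by the classes $\gamma$ of weight $\theta$.
\end{defi}

We have $W(M)=\bigoplus_\theta W_\theta(M)$. The \emph{support} of a subspace $W\subset\bigwedge^3E$ is the smallest subspace $E_0\subset E$ with $W\subset\bigwedge^3E_0$. We call two such subspaces \emph{equivalent} if an isomorphism between their supports carries one onto the other. The equivalence class of $W(M)$ depends only on the graded ring $H^*(M)$.

\section{Colorings and signs}

We identify $\{1,2,3\}$ with $\Z/3$. A \emph{block} consists of fifteen elements $e_{jk}$, $u_j$, $u'_j$ $(j,k\in\Z/3)$, called \emph{strands}, and nine triples of strands
\[
R_j=\{e_{j1},e_{j2},e_{j3}\},\quad C_k=\{e_{1k},e_{2k},e_{3k}\},\quad P_j=\{e_{jj},u_j,u'_j\},
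\]
called \emph{nodes}. We fix $N\ge1$ and take the disjoint union of $N$ blocks. Two nodes share at most one strand. If three strands lie pairwise in common nodes, then they form a node.

A \emph{coloring} is a map $c$ from the strands to $\{1,2,3\}$ which is bijective on each node. Let $E$ be the vector space with a basis $\{\mu_e\}$ indexed by the strands. For a node $v=\{e_1,e_2,e_3\}$, numbered so that $c(e_i)=i$, we put $\tau^c_v=\mu_{e_1}\wedge\mu_{e_2}\wedge\mu_{e_3}$.

\begin{defi}
We set
\[
W(c)=\Big\{\sum_v t_v\tau^c_v\ \Big|\ \sum_v t_v=0\Big\}\subset\textstyle\bigwedge^3E.
\]
The \emph{sign} $\delta=\pm1$ of $c$ on a block is defined by
\begin{equation}\label{sign}
\tau^c_{R_1}\wedge\tau^c_{R_2}\wedge\tau^c_{R_3}
=\delta\,\tau^c_{C_1}\wedge\tau^c_{C_2}\wedge\tau^c_{C_3}.
\end{equation}
We denote by $\nu(c)$ the number of blocks on which the sign is $-1$.
\end{defi}

For example, if $c(e_{jk})=k-j$, then the strand of color $i$ in $R_j$ lies in $C_{i+j}$. The two sides of \eqref{sign} then differ by three even permutations, so $\delta=1$. If $c(e_{jk})=j+k$, then that strand lies in $C_{i-j}$. The two sides differ by three transpositions, so $\delta=-1$. Both rules extend to colorings of the block. Hence $\nu$ takes all the values $0,1,\dots,N$.

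\begin{lemm}\label{nu}
If $W(c)$ and $W(c')$ are equivalent, then $\nu(c)=\nu(c')$.
\end{lemm}

\begin{proof}
Both spaces have support $E$, so an automorphism $\varphi$ of $E$ carries $W(c)$ onto $W(c')$. The contractions of elements of $W(c)$ with covectors span the space
\[
A=\operatorname{span}\{\mu_e\wedge\mu_{e'}\mid \text{$e$ and $e'$ lie in a common node}\},
\]
and the same holds for $W(c')$. The trivectors all of whose contractions lie in $A$ form the span $\widehat W$ of all the $\tau^c_v$. Therefore $\varphi$ preserves $\widehat W$.

Suppose that $\sum t_v\tau^c_v$ is decomposable and that $t_v\neq0$ for a node $v$. Contracting it with two of the three coordinate covectors belonging to $v$, we see that its support contains $\mu_e$ for every $e\in v$. So it is a multiple of $\tau^c_v$. It follows that
\[
\varphi(\tau^c_v)=\kappa_v\tau^{c'}_{v'}
\]
for a permutation $v\mapsto v'$ of the nodes and non-zero numbers $\kappa_v$. Since $\varphi$ maps $\tau^c_v-\tau^c_w$ into $W(c')$, all the $\kappa_v$ are equal.

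Two nodes meet if and only if the supports of their trivectors have non-zero intersection. So the permutation preserves this relation, and it maps blocks to blocks. The node $P_j$ meets exactly two other nodes, namely $R_j$ and $C_j$, while $R_j$ and $C_k$ each meet four. Hence on each block the permutation renumbers the $R_j$ and the $C_j$ by the same permutation of the indices, and possibly interchanges the letters $R$ and $C$. Applying $\varphi$ to \eqref{sign}, we see that corresponding blocks have the same sign.
\end{proof}

\section{A family of toric manifolds}

In this section we associate with each coloring a toric manifold of complex dimension $5$, and we show that all of them lie in one family.

We fix a reference coloring $\rho$ with $\rho(e_{jk})=k-j$ on every block. We identify $\Z^2$ with the set of points $(x,y,1)$ of $\Z^3$ and consider the homomorphisms
\[
\lambda_1=x,\quad\lambda_2=y,\quad\lambda_3=x+y+z,\quad h=\lambda_1+\lambda_2+\lambda_3=z
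\]
from $\Z^3$ to $\Z/2$. We draw each node $v$ as a triangle $\Delta_v$ with vertices
\[
w_{v,3}\in2\Z^2,\qquad w_{v,1}=w_{v,3}\pm(1,0),\qquad w_{v,2}=w_{v,3}\pm(0,1),
\]
so that $\lambda_i(w_{v,j})=1$ exactly when $i=j$. We draw each strand $e$ as a tree $T_e$ in the square grid, possibly a single point. We impose two conditions.
\begin{enumerate}
\item[(a)] The triangles are disjoint. The intersection $T_e\cap\Delta_v$ is $\{w_{v,\rho(e)}\}$ if $e\in v$, and is empty otherwise.
\item[(b)] The trees are disjoint, except that in each block $T_{e_{12}}$ and $T_{e_{21}}$ cross at one point of $2\Z^2$. At this point the former is vertical and the latter is horizontal.
\end{enumerate}
Such a drawing exists. Indeed, the nodes $R_j$, $C_k$ and the strands $e_{jk}$ form the graph $K_{3,3}$, which can be drawn so that only $e_{12}$ and $e_{21}$ cross. We attach $P_j$ to $e_{jj}$ by a short branch, place the blocks side by side, enlarge the picture and approximate it in the grid. The two independent signs in $\Delta_v$ allow either cyclic order of the strands at a node.

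Let $L$ be the simplicial complex formed by the trees and the triangles.

\begin{defi}
A vertex $w$ of $T_e$ is \emph{thick} if $\lambda_{\rho(e)}(w)=1$, and \emph{thin} otherwise.
\end{defi}

The vertices of $\Delta_v$ are thick. In each of the two trees through a crossing point, that point and its two neighbors are thin.

\begin{lemm}\label{base}
There is a projective toric manifold $B$ of complex dimension $3$ whose complex $K^B$ contains $L$, and such that every edge of $K^B_h$ belongs to $L$.
\end{lemm}

\begin{proof}
Take a large lattice square centered at $(0,0)$ and containing $L$. Triangulate it by the grid together with the diagonals which join points with $x+y$ odd. This triangulation is unimodular and contains $L$. Give the point $(x,y)$ the height $x^2+y^2+1$, lowered slightly when $x+y$ is odd. These heights define a strictly convex piecewise linear function. Adding the vector $(0,0,-1)$ with a large height, we obtain a complete projective fan containing the cones over $L$. It has a smooth projective refinement which retains all its smooth cones \cite[Theorem 11.1.9]{CLS}.

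Finally, subdivide every edge outside $L$ on both of whose ends $h=1$. The new vertices have $h=0$, so no new edges of this kind appear.
\end{proof}

In $\Z^5=\Z^3\oplus\Z^2$ we put
\[
f_1=(0,0,0;1,0),\quad f_2=(0,0,0;0,1),\quad f_3=(1,1,1;-1,-1).
\]
The join of $K^B$ and the boundary of the triangle $\{f_1,f_2,f_3\}$ defines the projective toric manifold
\[
Y=(\C^3\setminus\{0\})\times_{\C^*}B,
\]
a bundle $q\colon Y\to\C P^2$ with fiber $B$. The divisor of $f_i$ is the preimage of the $i$-th coordinate line. The group $GL_3(\C)$ acts on $Y$ through the first factor, and it preserves $D_w$ for every vertex $w$ of $K^B$.

Let $c$ be a coloring. For each strand $e$ we choose a second color $d(e)\neq c(e)$, in such a way that the sets $\{c(e),d(e)\}$ are different for two strands which cross. We then perform the following subdivisions, in an order independent of $c$.

\smallskip
\noindent\emph{Step 1.} For each strand $e$ and each thin vertex $w$ of $T_e$, subdivide $\{f_{c(e)},f_{d(e)},w\}$ and call the new vertex $m_e(w)$. For a thick vertex $w$ of $T_e$, put $m_e(w)=w$.

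\smallskip
\noindent\emph{Step 2.} For each strand $e$ and each vertex $w$ of $T_e$, subdivide $\{f_{c(e)},m_e(w)\}$. For each vertex $w$ of $K^B_h$ outside $L$, subdivide $\{f_1,w\}$.

\smallskip
We denote the resulting complex by $K(c)$ and its toric manifold by $X(c)$.

If $ww'$ is an edge of $T_e$, then $m_e(w)$ and $m_e(w')$ are adjacent in $K(c)$. This is seen by carrying out Step 1 inside the tetrahedron $\{f_{c(e)},f_{d(e)},w,w'\}$. These edges and the triangles $\Delta_v$ form a subcomplex $\Lambda$ of $K(c)$, which is $L$ with its crossings pulled apart. Its only cycles of length three are the boundaries of the $\Delta_v$.

We call a vertex, a face or a subcomplex \emph{ordinary} if it involves none of $f_1,f_2,f_3$. An ordinary vertex either belongs to $K^B$ or is created by one of the subdivisions above. Thus the ordinary vertices are labeled independently of $c$.

\begin{lemm}\label{family}
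There is a smooth projective morphism $\mathcal X\to S$ onto a smooth connected variety which has every $X(c)$ as a fiber. The divisors of the ordinary vertices extend to divisors on $\mathcal X$ with simple normal crossings relative to $S$.
\end{lemm}

\begin{proof}
Let $S$ be the variety of all choices of a line $\ell_e\subset\C P^2$ and a point $p_e\in\ell_e$ for each strand $e$, subject to two conditions:
\begin{itemize}
\item the three lines of a node have no common point;
\item $p_e\ne p_{e'}$ if $e$ and $e'$ cross.
\end{itemize}
It is Zariski open in a product of flag varieties, so it is smooth and connected. A coloring $c$ gives the point $s_c\in S$ with
\[
\ell_e=\{x_{c(e)}=0\},\qquad p_e=\{x_{c(e)}=x_{d(e)}=0\}.
\]

Let $\mathcal L_e$ and $\mathcal P_e$ be the subvarieties of $Y\times S$ given by $q(y)\in\ell_e$ and by $q(y)=p_e$, and let $\mathcal D_w=D_w\times S$. We imitate the two steps on $Y\times S$. In Step 1 we blow up the intersection of the proper transforms of $\mathcal P_e$ and $\mathcal D_w$. In Step 2 we blow up the intersection of the proper transforms of $\mathcal L_e$ and of the divisor labeled $m_e(w)$. For the vertices $w$ outside $L$ we use the fixed line $x_1=0$. By Lemma~\ref{base}, these last centers are disjoint from all the others. Let $\mathcal X$ be the result.

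All the centers belonging to a strand $e$ lie over the closed set
\[
A_e=\bigcup_{w\in T_e\text{ thick}}(\mathcal L_e\cap\mathcal D_w)\ \cup
\bigcup_{w\in T_e\text{ thin}}(\mathcal P_e\cap\mathcal D_w).
\]
Suppose that $e\neq e'$ and that the term of $A_e$ indexed by $w$ meets the term of $A_{e'}$ indexed by $w'$. By Lemma~\ref{base}, $w$ and $w'$ are equal or adjacent in $L$. By (a) and (b), either both are vertices of one triangle $\Delta_v$, or $e$ and $e'$ cross and both vertices are thin. The latter is impossible because $p_e\neq p_{e'}$.

Consequently, near any point $(y,s)$ of $Y\times S$, the construction involves either at most one flag $(p_e,\ell_e)$, or only lines belonging to one node. In both cases there is a holomorphic map $g$ from a neighborhood $U$ of $s$ to $GL_3(\C)$ which moves these data to coordinate position. The automorphism $(y,s)\mapsto(g(s)y,s)$ preserves every $\mathcal D_w$. Near our point it therefore identifies the construction with the product of $U$ and a sequence of toric blow-ups of $Y$.

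This proves the assertions on smoothness and normal crossings. It also shows that the fiber over $s_c$ agrees with $X(c)$ locally over $Y$, and hence globally. The morphism $\mathcal X\to S$ is projective by construction.
\end{proof}

An intersection of the divisors in Lemma~\ref{family} is smooth and proper over $S$. So it meets either all fibers or none, and the ordinary faces of $K(c)$ do not depend on $c$. Moreover, blowing up such an intersection preserves the conclusion of the lemma. \emph{We may therefore subdivide ordinary faces freely, provided that we do so for all colorings at once.} We retain the notation $K(c)$ and $X(c)$ after such subdivisions, and we put $M(c)=X(c)(\R)$.

\section{Cohomology of the real loci}

We shall choose further subdivisions so that $W(M(c))$ becomes equivalent to $W(c)$ for every $c$.

We write a weight on $\Z^5$ as $(\lambda,F)$, where $\lambda$ is its restriction to $\Z^3$ and $F$ is the set of $i$ for which it takes the value $1$ on $f_i$. The only constraint is $|F|\equiv\lambda(1,1,1)\pmod 2$. In particular we have the weights
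\[
\theta^c_e=(\lambda_{\rho(e)},\{c(e)\}),\qquad\omega=(h,\{1,2,3\}).
\]
Both take the value $1$ on every vertex $m_e(w)$ of $K(c)$. We regard them as functions on the labels of the ordinary vertices, extended additively to new vertices. The function given by $\omega$ does not depend on $c$, and it vanishes on the vertices created in Step 2.

\smallskip
\noindent\emph{Step 3.} Take in turn the functions $\theta^c_e$ for all $c$ and $e$, and last of all $\omega$. For each of them, subdivide every ordinary edge outside $\Lambda$ on both of whose ends the function is $1$.

\smallskip
The vertices $f_1,f_2,f_3$ remain pairwise adjacent under all our subdivisions. So at most one component of $K(c)_\theta$ is not ordinary. By Lemma~\ref{prod}, the classes of ordinary components span $H^1(M(c))$, and the cocycle $\zeta$ of three ordinary components vanishes on every triangle which is not ordinary.

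\begin{lemm}\label{omega}
After Step 3, the space $W_\omega(M(c))$ is equivalent to $W(c)$.
\end{lemm}

\begin{proof}
Write $K=K(c)$. Consider the moment when $\theta^c_e$ has just been treated in Step 3. The vertices $m_e(w)$ then form a component of $K_{\theta^c_e}$. Indeed, they were separated from $f_{c(e)}$ in Step 2, and $\theta^c_e$ vanishes on the other two vertices of each $\Delta_v$ with $e\in v$. By Lemma~\ref{sub}(1), at the end of Step 3 they lie in an ordinary component $I_e$ which contains no other vertex of $\Lambda$.

By Lemma~\ref{prod}, the classes $[I_e]$ are part of a basis of $H^1(M(c))$ consisting of classes of ordinary components. We identify $\mu_e$ with the element of the dual basis which corresponds to $[I_e]$.

For a node $v=\{e_1,e_2,e_3\}$ with $c(e_i)=i$, let $m_i$ be the vertex of $\Delta_v$ on $T_{e_i}$. Then $m_i$ is adjacent to $f_j$ exactly when $j\ne i$. Let $\gamma$ be a $2$-cycle of $K_\omega$, and let $t_v$ be the coefficient of $[m_1,m_2,m_3]$ in $\gamma$.

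We first show that the form defined by $\gamma$ is $\sum t_v\tau^c_v$. Let $I_1,I_2,I_3$ be ordinary components whose weights add up to $\omega$, and let $\zeta$ be their cocycle. By Step 3, the only ordinary triangles of $K_\omega$ are the $\Delta_v$. Suppose that $\zeta(\Delta_v)\ne0$, so that each $I_s$ meets $\Delta_v$. If an ordinary component of weight $(\lambda,F)$ contains $m_i$, then $F\subset\{i\}$. The three sets $F$ must cover $\{1,2,3\}$. So, after renumbering, $I_s$ has $F=\{s\}$ and meets $\Delta_v$ only in $m_s$. Its weight then vanishes on the other two vertices of $\Delta_v$, and hence equals $\theta^c_{e_s}$. Thus $I_s=I_{e_s}$, and for this triple $\zeta([m_1,m_2,m_3])=1$. This proves our claim.

It remains to show that the vectors $(t_v)$ which occur are exactly those with $\sum t_v=0$. In the full simplex on the vertices of $K_\omega$, consider the octahedral cycle
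\[
O_v=(m_1-f_1)*(m_2-f_2)*(m_3-f_3).
\]
All its triangles belong to $K_\omega$ except $[f_1,f_2,f_3]$, whose coefficient is $-1$. Hence $\sum t_vO_v$ is a cycle of $K_\omega$ whenever $\sum t_v=0$.

For the converse we use the following fact.
\begin{itemize}
\item[$(*)$] For each ordinary vertex $u$ of $K_\omega$, at least one of the three triangles $\{f_i,f_j,u\}$ is not a face of $K$.
\end{itemize}
This holds after Step 2 by construction. If the subdivision of an edge creates a vertex of $K_\omega$, then one end of the edge lies in $K_\omega$, and the new vertex inherits the property from that end. So $(*)$ holds after Step 3.

Given $\gamma$, consider the cycle $\gamma'=\gamma-\sum t_vO_v$. It contains no ordinary triangle, and its coefficient on $[f_1,f_2,f_3]$ is $\sum t_v$. If a triangle of $\gamma'$ has two ordinary vertices $m,m'$, then $mm'$ is an edge of $\Lambda$.

If $mm'$ is an edge of some $\Delta_v$, then it forms a triangle of $K$ with only one $f_i$. Since $\gamma'$ is a cycle, that triangle does not occur in it. If $mm'$ is an edge of a strand $e$, then only $[f_j,m,m']$ and $[f_k,m,m']$ can occur, where $j$ and $k$ are the colors other than $c(e)$. Their coefficients are opposite, so we can remove both by adding a multiple of $\partial[f_j,f_k,m,m']$. This introduces no triangle containing $f_{c(e)}$.

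We are left with a cycle made of $[f_1,f_2,f_3]$ and triangles $[f_i,f_j,u]$ with $u$ ordinary. For each $u$, one of the three triangles is still absent. The cycle condition at the edges $f_iu$ forces the other two to be absent as well. Therefore $\sum t_v=0$.
\end{proof}

Next we remove the triple products of all other weights.

\begin{defi}
To \emph{drill} an ordinary triangle $\sigma=\{a,b,b'\}$ is to perform the following subdivisions.
\begin{enumerate}
\item[(i)] If the link of $\sigma$ contains an ordinary edge, choose one, say $\{k,k'\}$, and subdivide $\{a,b,k,k'\}$.
\item[(ii)] Subdivide $\sigma$, with new vertex $z$, and then subdivide $\{z,a\}$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{drill}
Let $\pi\colon M'\to M=M(c)$ be obtained by subdividing an ordinary tetrahedron or by drilling an ordinary triangle. Then $\pi_*$ is injective on the support of $W(M')$, and it maps $W_\theta(M')$ into $W_\theta(M)$ for every $\theta$.
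\end{lemm}

\begin{proof}
The map $\pi$ is equivariant. So it suffices to show that
\begin{equation}\label{J}
H^1(M')=\pi^*H^1(M)\oplus J,\qquad J\cdot H^1(M')\cdot H^1(M')=0
\end{equation}
for some subspace $J$. For a tetrahedron this holds with $J=0$ by Lemma~\ref{sub}(3). Hence we may assume that (i) has already been done in $M$, and that $\pi$ is given by (ii).

Let $\Sigma\subset M$ be the real locus of $D_a\cap D_b\cap D_{b'}$, which is a closed connected surface. We claim that every product of two classes of $H^1(M)$ vanishes on $\Sigma$. If a subdivision was made in (i), then $\Sigma$ has been blown up at a point. So it is non-orientable and $H^2(\Sigma)=0$. Otherwise, restrict to $x_a=x_b=x_{b'}=0$ the forms $\eta_I$ of ordinary components. They involve only the differentials $dx_k$ of ordinary vertices $k$ in the link of $\sigma$. No two of these vertices are adjacent in the link, so the product of two such forms is zero. This proves the claim.

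Since $\Sigma$ has codimension $3$, the restriction $H^1(M)\to H^1(M\setminus\Sigma)$ is an isomorphism. Let $J$ be the kernel of the restriction of $H^1(M')$ to $M'\setminus\pi^{-1}(\Sigma)=M\setminus\Sigma$. Then the direct sum decomposition in \eqref{J} holds. A product of two classes of $\pi^*H^1(M)$ vanishes on a neighborhood of $\pi^{-1}(\Sigma)$ by the claim, so it annihilates $J$. It is therefore enough to show that $\dim J\le1$, which gives $J\cdot J=0$.

By Lemma~\ref{sub}(2), the number of components of $K(c)_\theta$ can change only when $\{z,a\}$ is subdivided, and only if $\theta(z)=\theta(a)=1$. In that case one edge is deleted. The other neighbors of $z$ are $b$, $b'$ and the vertices of the link of $\sigma$, and all of them are adjacent to $a$. So a new component appears only if $\theta$ vanishes on all of them. Together with $\theta(a)=1$, this determines $\theta$. Hence $\dim J\le 1$.
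\end{proof}

\begin{theo}\label{real}
After further subdivisions of ordinary faces, $W(M(c))$ is equivalent to $W(c)$ for every coloring $c$.
\end{theo}

\begin{proof}
Fix a coloring $c$ and a weight $\theta\neq\omega$, and write $K=K(c)$. We shall make $W_\theta(M(c))$ vanish by the operations of Lemma~\ref{drill}.

First subdivide all ordinary tetrahedra of $K_\theta$. The new vertices have $\theta=0$, so afterwards $K_\theta$ has no ordinary tetrahedron. Next list the ordinary triangles which are maximal faces of $K_\theta$, other than the $\Delta_v$, and drill each of them once.

Let $\sigma=\{a,b,b'\}$ be such a triangle. The weight $\theta$ vanishes on its link, so (i) does not change $K_\theta$. In (ii) we have $\theta(z)=1$ and $\theta(z+a)=0$. Thus $\sigma$ is replaced in $K_\theta$ by the triangle $\{z,b,b'\}$, and $z$ lies in no other triangle of $K_\theta$.

Now let $\gamma$ be a $2$-cycle of $K_\theta$, and let $\zeta$ be the cocycle of three ordinary components whose weights add up to $\theta$. To prove $\langle\zeta,\gamma\rangle=0$, we show that no ordinary triangle $\sigma$ of $K_\theta$ contributes. There are three cases.

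If $\sigma$ is not maximal, then $\sigma\cup\{f_i\}\in K_\theta$ for some $i$. The cocycle $\zeta$ vanishes on the other three faces of this tetrahedron, so $\zeta(\sigma)=0$.

If $\sigma$ is one of the triangles $\{z,b,b'\}$, then it has a free edge. So it does not occur in $\gamma$.

If $\sigma=\Delta_v$, then $\theta$ restricts to $h$ on $\Z^3$. Since $\theta\ne\omega$, we have $\theta=(h,\{i\})$ for some $i$. The vertex $m_i$ of $\Delta_v$ is not adjacent to $f_i$, so every triangle of $K_\theta$ containing $m_i$ is ordinary and maximal. Apart from $\Delta_v$, these triangles fall under the second case and do not occur in $\gamma$. Since $\gamma$ is a cycle, $\Delta_v$ does not occur either.

Thus $W_\theta(M(c))=0$. We repeat this for each of the finitely many pairs $(c,\theta)$ with $\theta\neq\omega$. By Lemma~\ref{drill}, a space which has been made zero remains zero. In the end $W(M(c))=W_\omega(M(c))$ for every $c$.

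By Lemma~\ref{drill} again, the total blow-down is injective on the support of this space, and it maps the space into the one computed in Lemma~\ref{omega}. No edge or triangle of any $O_v$ has been subdivided. So the cycles $\sum t_vO_v$ with $\sum t_v=0$ survive, and this map is onto. The theorem follows from Lemma~\ref{omega}.
\end{proof}

\section{Non-rigidity}

\begin{theo}\label{main}
Let $n\ge5$ and $N\ge1$. There is a smooth projective family over a smooth connected variety which has among its fibers toric manifolds $X_0,\dots,X_N$ of complex dimension $n$, such that the graded rings
\[
H^*(X_0(\R);\Q),\ \dots,\ H^*(X_N(\R);\Q)
\]
are pairwise non-isomorphic.
\end{theo}

\begin{proof}
Suppose first that $n=5$. Choose colorings $c_i$ with $\nu(c_i)=i$, and let $X_i=X(c_i)$ be the toric manifolds of Theorem~\ref{real}. They lie in one family by Lemma~\ref{family} and the remark following it. If $X_i(\R)$ and $X_j(\R)$ have isomorphic rational cohomology rings, then $W(c_i)$ and $W(c_j)$ are equivalent by Theorem~\ref{real}. Hence $i=j$ by Lemma~\ref{nu}.

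For $n>5$ we multiply the family by $(\C P^1)^{n-5}$. It suffices to show that a circle factor can be cancelled in cohomology. Suppose that a graded ring $R$ can be written as $A\otimes H^*(S^1)$ and as $A'\otimes H^*(S^1)$, with $A^0={A'}^0=\Q$. Choose $u\in R^1$ outside the hyperplanes $A^1$ and ${A'}^1$. Then $R=A\oplus Au=A'\oplus A'u$ and $u^2=0$, so $A\cong R/(u)\cong A'$.
\end{proof}

\begin{coro}\label{rigid}
For every $n\ge5$ there are arbitrarily many real toric manifolds of dimension $n$ whose cohomology rings are isomorphic with $\Z/2$ coefficients but pairwise non-isomorphic with $\Q$ coefficients. In particular, no two of them are homotopy equivalent.
\end{coro}

\begin{proof}
The $X_i$ in Theorem~\ref{main} are diffeomorphic by Ehresmann's theorem, so the assertion follows from \eqref{mod2}.
\end{proof}

One cannot replace ``arbitrarily many'' by ``infinitely many''. The $\Z/2$ cohomology ring determines the number of vertices of $K$, and $X(\R)$ is determined up to homeomorphism by $K$ and its vertices modulo $2$.

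A closed symplectic manifold has only finitely many toric structures \cite{Mc}. The next corollary shows that their real loci can nevertheless be very different.

\begin{coro}
For every $n\ge5$ and $N\geq 1$ there is a closed symplectic manifold of dimension $2n$ with $N+1$ toric structures whose real loci have pairwise non-isomorphic rational cohomology rings.
\end{coro}

\begin{proof}
Embed the family of Theorem~\ref{main} in the product of its base and a projective space, and restrict the Fubini--Study form to the fibers. By Moser's theorem, all the fibers are symplectomorphic. Averaging the form on $X_i$ over the compact torus gives an invariant K\"ahler form in the same class. By Moser's theorem again, this does not change the symplectomorphism type.
\end{proof}

Corollary~\ref{rigid} does not cover dimensions $3$ and $4$. Also, our examples are distinguished by the multiplicative structure of their cohomology. It is natural to ask whether the $\Z/2$ cohomology ring of a real toric manifold determines its rational Betti numbers or its fundamental group.

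\begin{thebibliography}{99}

\bibitem{BEMPP} V.~Buchstaber, N.~Erokhovets, M.~Masuda, T.~Panov and S.~Park, \emph{Cohomological rigidity of manifolds defined by 3-dimensional polytopes}, Russian Math. Surveys 72 (2017); arXiv:1610.07575.

\bibitem{Ch} S.~Choi, \emph{Symplectic and projective small covers over products of polygons}, arXiv:2605.22554.

\bibitem{CMS} S.~Choi, M.~Masuda and D.~Y.~Suh, \emph{Rigidity problems in toric topology, a survey}, Proc. Steklov Inst. Math. 275 (2011); arXiv:1102.1359.

\bibitem{CP1} S.~Choi and H.~Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. 29 (2017).

\bibitem{CP2} S.~Choi and H.~Park, \emph{Multiplicative structure of the cohomology ring of real toric spaces}, Homology Homotopy Appl. 22 (2020).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

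\bibitem{FGIL} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{KM} Y.~Kamishima and M.~Masuda, \emph{Cohomological rigidity of real Bott manifolds}, Algebr. Geom. Topol. 9 (2009).

\bibitem{Ma} M.~Masuda, \emph{Cohomological non-rigidity of generalized real Bott manifolds of height 2}, Proc. Steklov Inst. Math. 268 (2010).

\bibitem{MS} M.~Masuda and D.~Y.~Suh, \emph{Classification problems of toric manifolds via topology}, in: Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008.

\bibitem{Mc} D.~McDuff, \emph{The topology of toric symplectic manifolds}, Geom. Topol. 15 (2011); arXiv:1004.3227.

\bibitem{Pe} R.~Penrose, \emph{Applications of negative dimensional tensors}, in: Combinatorial Mathematics and its Applications, Academic Press, 1971.

\bibitem{Su} A.~Suciu, \emph{The rational homology of real toric manifolds}, arXiv:1302.2342.

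\end{thebibliography}

\end{document}
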